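# Residues and means: a short proof of the flatness of the universal KZB connection of a root system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Toledano Laredo and Yang attached a universal KZB connection to every root system and determined the relations equivalent to its flatness. We prove their theorem, in both directions at once, from one contour integral and two applications of Liouville's theorem. The proof uses no addition formula for theta functions, no classification of rank two root systems and no braid groups. We also give short proofs of their theorems on the Malcev Lie algebra and on flatness in the modular direction.

## 1. Introduction

### 1.1 The theorem

Let $\Phi\subset E^*$ be a finite reduced crystallographic root system, with positive roots $\Phi^+$, Weyl group $W$, root lattice $Q$ and dual lattice $P^\vee\subset E$. Put $\mathfrak h=E\otimes\mathbb C$ and $\mathfrak h_\alpha=\ker\alpha$. A *subsystem* is a subset $\Psi$ with $\Psi=\Phi\cap\mathbb Z\Psi$. Unlabelled sums over roots run over $\Phi^+$.

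Fix $\tau$ in the upper half plane and set
$$\Lambda=\mathbb Z+\tau\mathbb Z,\qquad \mathcal E=\mathbb C/\Lambda,\qquad \Gamma=P^\vee+\tau P^\vee,\qquad T=\mathfrak h/\Gamma=\operatorname{Hom}(Q,\mathcal E).$$
We use only the following property of $\Phi$.

**(R)** Distinct positive roots are not proportional, and $\alpha(P^\vee)=\mathbb Z$ for every root $\alpha$.

In particular, the hyperplanes $\alpha=\omega$, for $\omega\in\Lambda$, are the $\Gamma$-translates of $\mathfrak h_\alpha$. Their image is a subtorus $T_\alpha$, and we put $T_{\rm reg}=T\setminus\bigcup T_\alpha$.

Let $\theta$ be the odd theta function. Its zeros are simple and form the lattice $\Lambda$, and
$$\theta'(0)=1,\qquad\theta(\zeta+1)=-\theta(\zeta),\qquad\theta(\zeta+\tau)=-e^{-\pi i\tau-2\pi i\zeta}\theta(\zeta).$$
Put
$$F(\zeta,a)=\frac{\theta(\zeta+a)}{\theta(\zeta)\theta(a)},\qquad k(\zeta,a)=F(\zeta,a)-\frac1a .$$
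Then $k(-\zeta,-a)=-k(\zeta,a)$, the function $k-1/\zeta$ is holomorphic near $(0,0)$, and
$$F(\zeta+1,a)=F(\zeta,a),\qquad F(\zeta+\tau,a)=e^{-2\pi ia}F(\zeta,a).\tag{1}$$

Let $A$ be a complex Lie algebra, for instance an associative algebra under the commutator. Assume it is complete and separated for a filtration $A=A^0\supset A^1\supset\cdots$ with $[A^m,A^n]\subset A^{m+n}$. Take linear maps $x:\mathfrak h\to A^1$ and $y:\mathfrak h\to A$, and elements $t_\alpha=t_{-\alpha}\in A$. Write $X_u=\operatorname{ad}x(u)$ and $X_\alpha=X_{\alpha^\vee/2}$. The KZB connection $\nabla$ is given, for $u\in\mathfrak h$, by
$$\nabla_u=\partial_u-K_u,\qquad K_u(z)=-y(u)+\sum_\alpha\alpha(u)\,k_\alpha,\qquad k_\alpha=k(\alpha(z),X_\alpha)\,t_\alpha .$$

It is meant to act on the bundle of [TY, §2.3], whose sections satisfy $f(z+\lambda_j)=f(z)$ and $f(z+\tau\lambda_j)=e^{-2\pi ix(\lambda_j)}f(z)$ for a basis $(\lambda_j)$ of $P^\vee$. Thus $\nabla$ *is a connection on* $T_{\rm reg}$ when these multipliers commute in $\exp A^1$, so that the bundle exists, and
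$$K_u(z+\lambda_j)=K_u(z),\qquad K_u(z+\tau\lambda_j)=e^{-2\pi iX_{\lambda_j}}K_u(z).\tag{2}$$

Consider the following relations.

- **(xx)** $[x(u),x(v)]=0$.
- **(yy)** $[y(u),y(v)]=0$.
- **(yx)** $[y(u),x(v)]=\sum_\alpha\alpha(u)\alpha(v)\,t_\alpha$.
- **(tx)** $[t_\alpha,x(u)]=0$ for $u\in\mathfrak h_\alpha$.
- **(ty)** $[t_\alpha,y(u)]=0$ for $u\in\mathfrak h_\alpha$.
- **(tt)** $[t_\alpha,\sum_{\beta\in\Psi^+}t_\beta]=0$ for every rank two subsystem $\Psi$ and every $\alpha\in\Psi$.

**Theorem 1** ([TY, Theorem 2.5]). *$\nabla$ is a flat connection on $T_{\rm reg}$ if and only if these six relations hold. More precisely:*

*(a) $\nabla$ is a connection on $T_{\rm reg}$ if and only if (xx), (tx) and (yx) hold.*

*(b) Such a connection is flat if and only if (yy), (ty) and (tt) hold.*

*(c) If $W$ acts on $A$ by filtered automorphisms, such a connection is $W$-equivariant if and only if $w\,t_\alpha=t_{w\alpha}$, $w\,x(u)=x(wu)$ and $w\,y(u)=y(wu)$ for all $w,\alpha,u$.*

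*On the hypotheses.* Necessity is proved in [TY, Corollary 5.3] for connections on a bundle with pro-unipotent structure group, and our setting includes this one. Neither the bundle nor the nilpotence can be dropped. In rank one the curvature vanishes for any data. If $y=t=0$ and the $x(\lambda_j)$ are non-commuting idempotent matrices, then the multipliers are trivial and $\nabla=d$, but (xx) fails. Sufficiency, applied to the universal graded algebra, is a polynomial identity in each degree. It therefore holds in any topological algebra where the series can be multiplied term by term.

### 1.2 Previous proofs

Calaque, Enriquez and Etingof [CEE] proved flatness in type A using Fay's three-term identity; see also Levin and Racinet [LR]. Enriquez [En] and D'Hoker and Schlotterer [DS] treat configuration spaces of curves of any genus, which again corresponds to type A.

For general $\Phi$, the only proof I know is that of [TY]. For sufficiency it rewrites the curvature using auxiliary vectors attached to pairs of roots, applies Fay's identity, and checks $A_1\times A_1$, $A_2$, $B_2$ and $G_2$ separately. Necessity is deduced from a computation of the Malcev Lie algebra of $\pi_1(T_{\rm reg})$, which uses Cherednik's presentation of the double affine braid group.

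### 1.3 What is new

Our proof rests on one principle: a quasi-periodic function vanishes exactly when it has no poles and its periodic version has mean zero. We apply it twice.

| Function | Lives on | Its residues give | Its mean gives |
|---|---|---|---|
| $[K_u,K_v]$ | $T$ | the functions in the next row | (yy) |
| $[t_\alpha,K_u]$, $u\in\mathfrak h_\alpha$ | $T_\alpha$ | (tt) | (ty) |

Every step is an equivalence, so necessity needs no separate argument. Section 2 contains the whole proof.

Several ingredients are borrowed. Reading (tt) off iterated residues is the classical argument for hyperplane arrangements; see Kohno [Ko]. Etingof and Ma [EM] showed that elliptic Dunkl operators commute because the coefficients of their commutators are holomorphic sections of line bundles that have no nonzero sections. That argument does not suffice here, since our adjoint bundle has holomorphic sections, such as $x(u)$. The mean removes this ambiguity. The periodic function $\phi$ below goes back to Kronecker [We], and the corresponding gauge is that of Brown and Levin [BL]. A normalisation by zero mean also underlies the Green function kernels of [DS].

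Sections 3 and 4 reprove the two companion theorems of [TY]. Section 3 follows the usual strategy of [CEE, En, TY], but needs no presentation of a braid group. Section 4 obtains the derivations of [TY, §6] from the necessity half of Theorem 1, in place of a long verification of relations.

Since only (R) is used, everything except Theorem 1(c) holds for any finite set $\Phi^+$ of pairwise non-proportional primitive vectors in a lattice $Q$. One replaces $\alpha^\vee/2$ by any vector on which $\alpha$ equals $1$.

## 2. Proof of Theorem 1

All assertions can be checked modulo each $A^N$, so assume $A^N=0$. Then the $X_u$ are nilpotent, and every function below takes values in a finite-dimensional space. For nilpotent $X$ the operator $(e^{2\pi iX}-1)/X$ is invertible. Hence
$$e^{2\pi iX}b=b\iff Xb=0.\tag{3}$$

### 2.1 Two lemmas

For $\zeta=s+\tau r$ with $s,r\in\mathbb R$, put
$$\phi(\zeta,a)=e^{2\pi ira}F(\zeta,a)-\frac1a=e^{2\pi ira}k(\zeta,a)+\frac{e^{2\pi ira}-1}{a}.$$
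This function is holomorphic in $a$ near $0$, and it is $\Lambda$-periodic in $\zeta$ by (1).

**Lemma 1.** *Each Taylor coefficient of $\phi$ in $a$ is integrable on $\mathcal E$ and has mean zero.*

*Proof.* The function $\phi-1/\zeta$ is bounded near $(0,0)$. This gives integrability, uniformly for small $a$, so it suffices to compute the mean for small $a\ne0$.

The integral $c=\int_0^1F(s+\tau r,a)\,ds$ does not depend on $r\in(0,1)$. By (1), the same integral for $r\in(-1,0)$ equals $e^{2\pi ia}c$. The residue theorem gives $(e^{2\pi ia}-1)c=2\pi i$. So the mean of $e^{2\pi ira}F$ is $c\int_0^1e^{2\pi ira}\,dr=1/a$. ∎

Write points of $\mathfrak h$ as $z=s+\tau r$ with $s,r\in E$. For an $A$-valued function $f$ put
$$f^\sharp(z)=e^{2\pi iX_r}f(z).$$
This operation preserves brackets.

**Lemma 2.** *Let $V$ be $\mathfrak h$ or $\mathfrak h_\alpha$, and let $f$ be holomorphic on $V$. If $f^\sharp$ is $(\Gamma\cap V)$-periodic with mean zero, then $f=0$.*

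*Proof.* Suppose $f$ takes values in $A^n$. Then $f\equiv f^\sharp$ modulo $A^{n+1}$. So modulo $A^{n+1}$, $f$ is a holomorphic function on a compact torus with mean zero, and it vanishes. Now induct on $n$. ∎

### 2.2 Proof of (a)

By (3), the multipliers commute if and only if (xx) holds. Assume (xx). Then (2) says that $K_u^\sharp$ is $\Gamma$-periodic.

The residue of $K_u$ along $\mathfrak h_\alpha$, meaning the restriction of $\alpha(z)K_u(z)$ to $\mathfrak h_\alpha$, is $\alpha(u)t_\alpha$. So (2) forces $e^{-2\pi iX_\lambda}t_\alpha=t_\alpha$ for $\lambda\in P^\vee\cap\mathfrak h_\alpha$. These $\lambda$ span $\mathfrak h_\alpha$, so (tx) follows by (3).

Assume (tx) as well. Then
$$X_u=\alpha(u)X_\alpha\quad\text{on }\mathbb C[X_\alpha]\,t_\alpha.\tag{4}$$
Define the periodic functions
$$j_\alpha=\phi(\alpha(z),X_\alpha)\,t_\alpha,\qquad J_u=-y(u)+\sum_\alpha\alpha(u)\,j_\alpha .$$
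With $S=(e^{2\pi iX_r}-1)/X_r$, we have $y(u)^\sharp=y(u)-S[y(u),x(r)]$. By (4) we also have $k_\alpha^\sharp=j_\alpha-\alpha(r)St_\alpha$. Therefore
$$K_u^\sharp=J_u+S\Big([y(u),x(r)]-\sum_\alpha\alpha(u)\alpha(r)\,t_\alpha\Big).$$

If (yx) holds, then $K_u^\sharp=J_u$ is periodic. Conversely, suppose $K_u^\sharp$ is periodic. The last term vanishes at $r=0$, so it vanishes for all $r\in P^\vee$. Since $S$ is invertible, (yx) follows. ∎

### 2.3 Proof of (b)

We now have $K_u^\sharp=J_u$. Since $\partial_uK_v=\partial_vK_u$, the curvature is $[K_u,K_v]$.

For distinct positive roots $\alpha,\beta$, the homomorphisms $(\alpha,\beta):T\to\mathcal E^2$ and $\beta:T_\alpha\to\mathcal E$ are surjective, as is $\alpha:T\to\mathcal E$. They therefore preserve Haar probability measure. By Lemma 1 and Fubini's theorem,
$$j_\alpha\text{ and }[j_\alpha,j_\beta]\text{ have mean zero on }T,\qquad j_\beta\text{ has mean zero on }T_\alpha.\tag{5}$$

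For $u\in\mathfrak h_\alpha$, the term $k_\alpha$ is absent from $K_u$. So we may define
$$R_{\alpha,u}=[t_\alpha,K_u]\big|_{\mathfrak h_\alpha}.$$

**Step 1: $\nabla$ is flat if and only if (yy) holds and all $R_{\alpha,u}$ vanish.**

The terms of $[K_u,K_v]$ that involve $k_\alpha$ add up to $[k_\alpha,K_{u'}]$, where $u'=\alpha(u)v-\alpha(v)u\in\mathfrak h_\alpha$. So $[K_u,K_v]$ has at most a simple pole along $\mathfrak h_\alpha$, with residue $R_{\alpha,u'}$. Every $u'\in\mathfrak h_\alpha$ occurs in this way. The other polar hyperplanes are $\Gamma$-translates of the $\mathfrak h_\alpha$. By (2), all the $[K_u,K_v]$ are therefore holomorphic if and only if all the $R_{\alpha,u}$ vanish.

By (5) and $[j_\alpha,j_\alpha]=0$, the mean of $[K_u,K_v]^\sharp=[J_u,J_v]$ is $[y(u),y(v)]$. Lemma 2 completes the step.

**Step 2: all $R_{\alpha,u}$ vanish if and only if (ty) and (tt) hold.**

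If $s+\tau r\in\mathfrak h_\alpha$, then $r\in\mathfrak h_\alpha$, so $X_r$ commutes with $\operatorname{ad}t_\alpha$. Hence $R_{\alpha,u}^\sharp=[t_\alpha,J_u]$. This function is periodic, and by (5) its mean is $-[t_\alpha,y(u)]$. By Lemma 2, it remains to show that all the $R_{\alpha,u}$ are holomorphic if and only if (tt) holds.

For $p=s_0+\tau r_0\in\mathfrak h_\alpha$, consider the subsystem $\Phi_p=\{\beta\in\Phi:\beta(p)\in\Lambda\}$. Only the $k_\beta$ with $\beta\in\Phi_p$ are singular at $p$. By (1) and (4), their polar parts are $e^{-2\pi iX_{r_0}}t_\beta/\beta(z-p)$.

If $\Phi_p$ has rank one, then $R_{\alpha,u}$ is regular at $p$. If it has rank two, its roots other than $\pm\alpha$ restrict on $\mathfrak h_\alpha$ to nonzero multiples of one linear form $\ell$. Near $p$ we then have
$$R_{\alpha,u}(z)=\frac{\ell(u)}{\ell(z-p)}\;e^{-2\pi iX_{r_0}}\Big[t_\alpha,\sum_{\beta\in\Phi_p^+}t_\beta\Big]+\text{holomorphic}.$$
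The remaining points form an analytic set of codimension at least two in $\mathfrak h_\alpha$, and such a set is removable. So holomorphy is equivalent to (tt) for the rank two subsystems of the form $\Phi_p$.

Every rank two subsystem $\Psi\ni\alpha$ has this form. Indeed, the torsion of $Q/\mathbb Z\Psi$ has at most two generators, so $Q/\mathbb Z\Psi$ embeds in $\mathcal E\cong(\mathbb R/\mathbb Z)^2$. Such an embedding is a point of $T_\alpha\subset\operatorname{Hom}(Q,\mathcal E)$. Any lift $p\in\mathfrak h_\alpha$ of this point has $\Phi_p=\Phi\cap\mathbb Z\Psi=\Psi$. ∎

### 2.4 Proof of (c)

The term $\alpha(u)k_\alpha$ is unchanged under $\alpha\mapsto-\alpha$. Hence $w$ carries the bundle and connection built from $(x,y,t_\alpha)$ to those built from $(wxw^{-1},\,wyw^{-1},\,w\,t_{w^{-1}\alpha})$. Equivariance means that the multipliers and the $K_u$ are unchanged.

These objects determine the data. We recover $x$ from the logarithms of the multipliers, then $t_\alpha$ from the residue along $\mathfrak h_\alpha$, and then $y$ from $K$. So equivariance holds exactly when the two triples coincide. This completes the proof of Theorem 1. ∎

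## 3. The Malcev Lie algebra

Let $\mathfrak t$ be the Lie algebra presented by the six relations, graded by $\deg x=\deg y=1$ and $\deg t_\alpha=2$. Let $\hat{\mathfrak t}$ be its completion and let $\Pi=\pi_1(T_{\rm reg})$. Theorem 1 gives a monodromy homomorphism $\mu:\Pi\to\exp\hat{\mathfrak t}$.

**Theorem 2** ([TY, Theorem 5.2]). *The map $\mu$ extends to an isomorphism of complete Hopf algebras $\widehat{\mathbb C\Pi}\to\widehat{U\mathfrak t}$, where $\mathbb C\Pi$ is completed at its augmentation ideal $I$. On primitive elements, it identifies the Malcev Lie algebra of $\Pi$ with $\hat{\mathfrak t}$.*

*Proof.* We use the standard general position facts (see [BMR, Appendix]). The map $\Pi\to\pi_1(T)=\Gamma$ is onto, its kernel $N$ is generated by meridians of the divisors $T_\alpha$, and all meridians of one $T_\alpha$ are conjugate.

For $g\in\Pi$, give $g-1$ weight $2$ if $g\in N$ and weight $1$ otherwise. Let $\mathcal F^n\subset\mathbb C\Pi$ be spanned by the products of such elements of total weight at least $n$. Then $\mathcal F^{2n}\subset I^n\subset\mathcal F^n$, so the two filtrations give the same completion. Put $B=\operatorname{gr}_{\mathcal F}\mathbb C\Pi$.

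The identity $gh-1=(g-1)+(h-1)+(g-1)(h-1)$ has two consequences.

- The class of $g-1$ in $B_1$ depends only on the image $\gamma\in\Gamma$ of $g$, and is additive in $\gamma$. Call it $e_\gamma$.
- For $g\in N$, the class of $g-1$ in $B_2$ is additive in $g$. It is also invariant under conjugation, so it is a combination of the classes $m_\alpha$ of the meridians.

Thus the $e_\gamma$ and $m_\alpha$ generate $B$. Since $N$ contains all commutators, each $[e_\gamma,e_{\gamma'}]$ is a combination of the $m_\alpha$.

If $g$ maps to $\gamma=\lambda'+\tau\lambda$, then the multiplier and the degree one part of $K$ give
$$\mu(g)=1+2\pi i\,x(\lambda)-y(\gamma)+(\text{degree}\ge2).$$
A meridian of $T_\alpha$ has monodromy $1+2\pi i\,t_\alpha+(\text{degree}\ge3)$. So $\mu$ is filtered and induces $\operatorname{gr}\mu:B\to U\mathfrak t$.

Define linear maps $\bar x,\bar y:\mathfrak h\to B_1$ by $e_\gamma=2\pi i\,\bar x(\lambda)-\bar y(\gamma)$, and put $\bar t_\alpha=m_\alpha/2\pi i$. These elements generate $B$, and $\operatorname{gr}\mu$ sends them to $x,y,t_\alpha$. We check that they satisfy the six relations.

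*Degree two.* In each of (xx), (yy) and (yx), the difference of the two sides is a combination of the $\bar t_\alpha$ that is killed by $\operatorname{gr}\mu$. It is therefore zero if the $t_\alpha$ are linearly independent in $\mathfrak t$. They are, because these three relations, with the $t_\alpha$ central, define a two-step nilpotent Lie algebra on $\mathfrak h\oplus\mathfrak h\oplus\mathbb C^{\Phi^+}$ that satisfies all six.

*Degree three.* Let $\gamma\in\Gamma\cap\mathfrak h_\alpha$. For generic $p\in\mathfrak h_\alpha$ and small $\eta>0$, the formula
$$(\sigma,\vartheta)\mapsto p+\sigma\gamma+\eta e^{2\pi i\vartheta}\alpha^\vee$$
maps $(\mathbb R/\mathbb Z)^2$ into $T_{\rm reg}$. So a lift of $\gamma$ commutes with a meridian of $T_\alpha$, and $[m_\alpha,e_\gamma]=0$. This gives (tx) and (ty).

*Degree four.* Given $\Psi$, choose $p$ with $\Phi_p=\Psi$, as in §2.3. Near $p$, the space $T_{\rm reg}$ is a ball minus the hyperplanes $\beta=\beta(p)$, for $\beta\in\Psi^+$. The circle acts on this set by scalar rotation about $p$, so an orbit is central in its fundamental group. The orbit winds once around each hyperplane, so its class in $B_2$ is $\sum_{\beta\in\Psi^+}m_\beta$. This gives (tt).

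We obtain a surjection $U\mathfrak t\to B$ whose composite with $\operatorname{gr}\mu$ is the identity. Hence $\operatorname{gr}\mu$ is bijective, and so is the map of completions. It respects coproducts because each $\mu(g)$ is group-like. ∎

## 4. Varying the elliptic curve

### 4.1 Statement

Let $\wp$ be the Weierstrass function of $\Lambda$. Put $g=\partial_ak$, which is holomorphic near $(0,0)$, and
$$G=\sum_\alpha g(\alpha(z),X_\alpha)\,t_\alpha,\qquad \varphi(a)=g(0,0)-g(0,a)=\wp(a)-a^{-2}=\sum_{m\ge1}\varphi_{2m}\,a^{2m}.$$
Here we used $g(0,a)=(\theta'/\theta)'(a)+a^{-2}$. Each $\varphi_{2m}$ is a nonzero multiple of the Eisenstein series of weight $2m+2$.

For a power series $h=\sum h_{pq}a^pb^q$, write
$$\langle h\rangle_\alpha=\sum h_{pq}\,[X_\alpha^pt_\alpha,X_\alpha^qt_\alpha].$$
This vanishes when $h$ is symmetric. For an even series $\psi$, define on generators
$$\delta_\psi x(u)=0,\qquad\delta_\psi t_\alpha=[t_\alpha,\psi(X_\alpha)t_\alpha],\qquad\delta_\psi y(u)=\sum_\alpha\alpha(u)\Big\langle\frac{\psi(a)-\psi(b)}{2(a+b)}\Big\rangle_\alpha .$$
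For $\psi=a^{2m}$ this is the $\delta_{2m}$ of [CEE, TY]. Let $\Delta_0$ send $(x,y,t_\alpha)$ to $(y,0,0)$. It is a derivation of $\mathfrak t$, because the right side of (yx) is symmetric in $u$ and $v$. Put $\xi=\Delta_0+\delta_\varphi$.

**Theorem 3** ([TY, Proposition 6.1 and Theorem 8.1]). *Each $\delta_{2m}$ extends to a derivation of $\mathfrak t$. The connection $\nabla+\frac1{2\pi i}(\xi-G)\,d\tau$, in the variables $(z,\tau)$, is flat.*

Flatness is a local statement. We do not revisit the construction of the bundle on the quotient by $SL_2(\mathbb Z)$.

### 4.2 Two classical formulas

Repeat the proof of Lemma 1 with $e^{-2\pi in\zeta}F$ in place of $F$. For $0<r<1$ it gives
$$F(\zeta,a)=\sum_{n\in\mathbb Z}\frac{2\pi i\,e^{2\pi in\zeta}}{e^{2\pi i(a+n\tau)}-1}.$$
Each term is killed by $2\pi i\,\partial_\tau-\partial_\zeta\partial_a$. Hence
$$2\pi i\,\partial_\tau K_u=\partial_uG.\tag{6}$$

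Integrating in $r$ gives Kronecker's formula: for $\omega=m+n\tau\neq0$, the coefficient of $e^{2\pi i(ns-mr)}$ in $\phi$ is $1/(a+\omega)$. So the mean of $\partial_a\phi(\zeta,a)\,\phi(\zeta,b)$ over $\mathcal E$ is
$$M(a,b)=-\sum_{\omega\ne0}(a+\omega)^{-2}(b-\omega)^{-1}.$$
Parseval's formula applies here, by Fejér summation, because $\partial_a\phi$ is bounded, $\phi$ is integrable and the series converges absolutely. Replacing $\omega$ by $-\omega$ in $M(b,a)$, we get
$$M(b,a)-M(a,b)=\sum_{\omega\ne0}\frac{(a+\omega)^{-2}-(b-\omega)^{-2}}{a+b}=\frac{\varphi(a)-\varphi(b)}{a+b}.\tag{7}$$

### 4.3 Proof of Theorem 3

Work in $\hat{\mathfrak t}[\epsilon]$, where $\epsilon^2=0$, with the deformed data
$$x'=x+\epsilon y,\qquad y'=y+\epsilon\,\delta_\varphi y,\qquad t_\alpha'=t_\alpha+\epsilon\,\delta_\varphi t_\alpha .$$
These satisfy (xx), (tx) and (yx). Indeed, $\Delta_0$ is a derivation, and $\delta_\varphi$ clearly respects (xx) and (tx). It respects (yx) because (4) gives $[\langle h\rangle_\alpha,x(v)]=-\alpha(v)\langle(a+b)h\rangle_\alpha$.

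Let $K_u+\epsilon\dot K_u$ and $J_u+\epsilon\dot J_u$ be the functions built from the deformed data. We use Lemma 2 to show that
$$f_u:=\dot K_u-[G,K_u]=0.\tag{8}$$

*Periodicity.* The formula for the derivative of the exponential gives
$$e^{2\pi i\operatorname{ad}x'(r)}=(1+\epsilon\operatorname{ad}C)\,e^{2\pi iX_r},\qquad C=\frac{e^{2\pi iX_r}-1}{X_r}\,y(r).$$
So the identity $K_u^\sharp=J_u$ for the deformed data yields $\dot J_u=\dot K_u^\sharp+[C,J_u]$.

Write $\rho=2\pi i\,\alpha(r)$ in the term indexed by $\alpha$. By (yx) and (4),
$$C=2\pi i\,y(r)-\sum_\alpha\frac{e^{\rho X_\alpha}-1-\rho X_\alpha}{X_\alpha^2}\,t_\alpha .$$
Differentiating the definition of $\phi$ gives $\partial_a\phi-\rho\phi=e^{\rho a}g-(e^{\rho a}-1-\rho a)/a^2$ at $\zeta=\alpha(z)$. Therefore
$$C+G^\sharp=H-2\pi i\,J_r,\qquad\text{where }H=\sum_\alpha(\partial_a\phi)(\alpha(z),X_\alpha)\,t_\alpha .$$
Since $[J_r,J_u]=0$ by Theorem 1, we obtain $f_u^\sharp=\dot J_u-[H,J_u]$. This function is periodic.

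*Mean.* By Lemma 1, $\dot J_u$ has mean $-\delta_\varphi y(u)$. As in (5), only the terms of $[H,J_u]$ that contain the same root twice contribute to its mean. That mean is $\sum_\alpha\alpha(u)\langle M\rangle_\alpha$, which equals $-\delta_\varphi y(u)$ by (7). So $f_u^\sharp$ has mean zero.

*Poles.* By periodicity, it suffices to consider the hyperplanes $\mathfrak h_\alpha$. The function $G$ is regular at a generic point of $\mathfrak h_\alpha$. So $f_u$ has at most a simple pole there, and its residue is $\alpha(u)$ times
$$[t_\alpha,\varphi(X_\alpha)t_\alpha+G]=\sum_{\beta\ne\alpha}[t_\alpha,g(\beta(z),X_\beta)\,t_\beta].$$
The equality holds because $\varphi(a)+g(0,a)$ is constant.

Group the roots $\beta$ according to the lattice $L=\mathbb Z\alpha+\mathbb Z\beta$. Let $c_L$ be the sum of the $[t_\alpha,t_\beta]$ over one group. Relation (tt) for $\Phi\cap L$ reads $\sum_{L'\subseteq L}c_{L'}=0$, so every $c_L$ vanishes by induction on inclusion.

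The roots of one group restrict on $\mathfrak h_\alpha$ to $\pm\ell$, for a single linear form $\ell$. Choose $v\in\mathfrak h_\alpha$ with $\ell(v)=1$. By (4), (tx) and $g(-\zeta,-a)=g(\zeta,a)$, the group contributes $g(\ell(z),X_v)\,c_L=0$. So $f_u$ is holomorphic, and Lemma 2 proves (8).

*Conclusion.* By (8), $K_u+\epsilon\dot K_u$ is the image of $K_u$ under the automorphism $1+\epsilon\operatorname{ad}G$. So these functions commute, and the deformed connection is flat. By the "only if" part of Theorem 1(b), the deformed data also satisfy (yy), (ty) and (tt). This says that $\xi$ extends to a derivation of $\hat{\mathfrak t}$.

The homogeneous component of $\xi$ of degree $2m+2$ is $\varphi_{2m}\delta_{2m}$. Choosing $\tau$ with $\varphi_{2m}\ne0$, we see that $\delta_{2m}$ is a derivation.

Finally, $\dot K_u=\xi K_u$. So the remaining components of the curvature are
$$[\,2\pi i\,\partial_\tau+\xi-G,\ \partial_u-K_u\,]=(\partial_uG-2\pi i\,\partial_\tau K_u)-f_u,$$
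and these vanish by (6) and (8). ∎

**Remark.** The relations among these derivations stated in [TY, Proposition 6.1] also follow. The algebra $\mathfrak{sl}_2$ acts on $\mathfrak t$ with lowering operator $\Delta_0$ and raising operator $(x,y,t_\alpha)\mapsto(0,x,0)$. By its formula, $\delta_{2m}$ has weight $2m$ and commutes with the raising operator. It lies in the finite-dimensional module of derivations of degree $2m+2$, so $(\operatorname{ad}\Delta_0)^{2m+1}\delta_{2m}=0$.
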